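\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of the mean field limit for PBSRDD models]
{A short proof of the mean field limit for particle-based stochastic
reaction-drift-diffusion models}
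\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heldman, Isaacson, Liu and Spiliopoulos derived the mean field limit of
particles that diffuse, drift in one- and two-body potentials, and react
subject to a concentration-dependent acceptance step. Their proof goes through
tightness, a martingale problem and a separate uniqueness theorem. We give a
short proof that needs none of these. The particle system is compared directly
with the limit in total variation, but with the supremum over test functions
taken after the large population limit. This quantity satisfies a linear
Gronwall inequality and therefore vanishes. Reaction kernels and forces need
only be bounded and measurable. We also show that the original statement needs
two conditions on the acceptance probabilities, which its proof uses tacitly
and which hold in the Fr\"ohner--No\'e model.
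\end{abstract}

\maketitle

\section{Introduction}

This paper concerns particle-based stochastic reaction-drift-diffusion (PBSRDD)
models. Particles of $J$ species diffuse in $\R^d$, feel external and pairwise
forces, and react alone or in pairs. A proposed reaction is accepted with a
probability that may depend on the whole configuration. Giving each particle
the mass $1/\gamma$ produces a measure-valued process $\mu^\zeta_t$, where
$\zeta=(1/\gamma,\eta)$ and $\eta$ is a smoothing length for the placement of
reaction products. Heldman, Isaacson, Liu and Spiliopoulos
\cite[Theorem 5.1]{HILS} showed that, as $\zeta\to0$, this process converges to
the solution $\xi_t$ of a system of partial integro-differential equations.
Our aim is a simpler proof of their theorem.

The model extends the volume reactivity model of Doi \cite{Doi}, whose mean
field limit without drift is due to Isaacson, Ma and Spiliopoulos \cite{IMS}.
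The proofs in \cite{IMS,HILS}, and the recent one for Langevin dynamics in
\cite{ILS}, follow the scheme of Stroock and Varadhan. One proves tightness,
first for the vague topology and then for the weak one, which requires
estimates on the escape of mass for each type of reaction. One then identifies
the limit points through a martingale problem, and finally proves uniqueness.
A related measure-valued model is studied in \cite{PV}. Lim, Lu and Nolen
\cite{LLN} obtain convergence rates by relative entropy, for bimolecular
reactions that preserve the number of particles.

As an illustration, take $S_1+S_2\rightleftarrows S_3$. Let $K_\ell$, $m_\ell$
and $\pi_\ell$ be the rate kernel, placement law and acceptance probability
for binding ($\ell=1$) and unbinding ($\ell=2$). The limiting densities
$\rho=(\rho_1,\rho_2,\rho_3)$ satisfy
\begin{align*}
\partial_t\rho_3(z)={}&D_3\Delta\rho_3
 +\nabla\cdot\Bigl(\rho_3\,\nabla\Bigl(v_3+\sum_j u_{3,j}*\rho_j\Bigr)\Bigr)\\
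&+\iint K_1(x,y)\,m_1(z|x,y)\,\pi_1(z|x,y,\rho)\,\rho_1(x)\rho_2(y)\,dx\,dy\\
&-K_2(z)\rho_3(z)\iint m_2(x,y|z)\,\pi_2(x,y|z,\rho)\,dx\,dy
\end{align*}
and two similar equations, where $v_j$ and $u_{j,j'}$ are the potentials.

After smoothing by the heat kernel, such nonlinear terms are Lipschitz in the
variation norm, so Gronwall's inequality gives uniqueness. One would like to
prove convergence in the same way. But $\mu^\zeta_t$ is atomic and $\xi_t$ has
a density, so their distance in variation does not tend to zero. We get around
this by taking the limit before the supremum that defines the norm:
\[
\Theta(t)=\sup_{\cF}\ \limsup_{\zeta\to0}\ \EE\max_{g\in\cF}
 \bigl|\la g,\mu^\zeta_t-\xi_t\ra\bigr| ,
\]
where $\cF$ runs over finite sets of smooth functions bounded by one. Because
$\cF$ is finite, the noise vanishes in the limit. Because $\cF$ is arbitrary,
$\Theta$ controls the nonlinear terms as well as the variation norm does
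(Lemma \ref{L:finite}). Hence
$\Theta(t)\le C\int_0^t(t-s)^{-1/2}\Theta(s)\,ds$, and $\Theta=0$. This one
estimate gives both convergence and uniqueness. It needs no control of the
escape of mass, so the form of the reactions plays no role.

The ingredients other than $\Theta$ are familiar. Comparing a Markov process
with its limit by Gronwall's inequality goes back to Kurtz \cite{Kurtz}. The
Duhamel estimate with kernel $(t-s)^{-1/2}$ is the one used for uniqueness in
\cite[Section 8.4]{HILS}. The mild form of the equation for the empirical
measure is used by Bechtold and Coppini \cite{BC}, for smooth forces without
reactions and together with a compactness argument. Lipschitz continuity in
variation is paired with a continuity condition in the measure by Remenik
\cite{Remenik} for jump processes, and by Lacker \cite{Lacker} for diffusions
with measurable drift. Lemma \ref{L:small} is an elementary estimate of
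Krylov's type \cite{Krylov}. Lemma \ref{L:finite} combines the
Scorza-Dragoni form of Lusin's theorem \cite{SD} with the covering argument
behind Dini's theorem.

One point about the hypotheses must be made at the outset. Read literally,
\cite[Theorem 5.1]{HILS} is false. Its proof needs the acceptance
probabilities to be weakly continuous in the measure, and to converge along
the process and not only at each fixed measure. We state these two conditions
as Assumption \ref{A:tacit}, and Example \ref{E:counter} shows that neither can
be dropped. Both hold for the acceptance probabilities constructed in
\cite{HILS}. Our other assumptions are those of \cite{HILS} or weaker. In
particular, we cover discontinuous kernels such as Doi's.

Sections \ref{S:notation}--\ref{S:assumptions} set up the model. Section
\ref{S:main} states the theorem, and Section \ref{S:FN} checks its hypotheses
for the Fr\"ohner--No\'e model. The proof is in Section \ref{S:proof}, and uses
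no result from the works on particle systems cited above. The appendix checks
our hypothesis on placement for the densities of \cite{HILS}.

\section{Notation and preliminary definitions}\label{S:notation}

The state of a particle is a point of $E=\R^d\times\{1,\dots,J\}$, which
records its position and species. A measure $\nu$ on $E$ is thus a vector
$(\nu^1,\dots,\nu^J)$ of measures on $\R^d$. Derivatives act on the position.
We write $\la f,\nu\ra=\int f\,d\nu$ and
$\|f\|_{C^1}=\|f\|_\infty+\|\nabla f\|_\infty$. We fix $T>0$, and $C$ denotes
constants that depend only on $T$ and on the data of the model.

Let $\cM$ be the space of finite signed measures on $E$, with the variation
norm $\|\cdot\|$. Given $C_\circ>0$, let
\[
\cK=\{\nu\in\cM:\ \nu\ge0,\ \nu^j(\R^d)\le C_\circ\text{ for all }j\},
\]
with the weak topology. Let $\cT=\{g\in C_b^\infty(E):\|g\|_\infty\le1\}$, so
that $\|\nu\|=\sup_{g\in\cT}\la g,\nu\ra$. For a finite set $\cF\subset\cT$,
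put
\[
|\nu|_\cF=\max_{g\in\cF}|\la g,\nu\ra| .
\]

Species $j$ has diffusivity $D_j>0$, and $D\Delta$ acts on that species as
$D_j\Delta$. The semigroup $P_t$ generated by $D\Delta$ is convolution with a
Gaussian density $p_t$ on each species. For $0<t\le T$,
\begin{equation}\label{heat}
\|P_tf\|_{C^1}\le Ct^{-1/2}\|f\|_\infty,\qquad
\|P_tf\|_\infty\le Ct^{-d/2}\|f\|_{L^1},
\end{equation}
and $\|P_tf\|_{C^1}\le\|f\|_{C^1}$. Gronwall's inequality will enter only
through the bound
\begin{equation}\label{weight}
e^{-\kappa t}\int_0^t(t-s)^{-1/2}e^{\kappa s}\,ds\le2\kappa^{-1/2},
\qquad\kappa>0 .
\end{equation}

There are $L$ reactions
$\sum_j\alpha_{\ell j}S_j\to\sum_j\beta_{\ell j}S_j$, each with at most two
substrates and at most two products. Put $k_\ell=\sum_j\alpha_{\ell j}$ and
$\alpha_\ell!=\prod_j\alpha_{\ell j}!$. Let $\X^{(\ell)}\subset E^{k_\ell}$ be
the set of tuples whose species, in increasing order, are the substrates of
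reaction $\ell$. Define $\Y^{(\ell)}$ in the same way for the products. When
substrates $\bx$ are replaced by products $\by$, the sum of a function $f$
over all particles changes by
\[
\Gamma f(\bx,\by)=\sum_rf(y_r)-\sum_rf(x_r).
\]
To treat all orders at once, let $\X=E^0\sqcup E\sqcup E^2$, and let
$\lambda[\nu]$ be the measure on $\X$ that equals $\nu^{\otimes k}$ on $E^k$.
Here $E^0$ is a single point of mass one. We write $|A|$ for the Lebesgue
measure of $A\subset\X$, with the same convention on $E^0$.

\section{Generator and process level description}\label{S:process}

Let $X^i_t=(Q^i_t,j_i)$ be the states of the particles present at time $t$,
and let $\mu^\zeta_t=\gamma^{-1}\sum_i\delta_{X^i_t}$, with $\gamma\ge1$.
Between reactions,
\begin{equation}\label{sde}
dQ^i_t=\Bigl(b(X^i_t)+\frac1\gamma\sum_{i'\ne i}b(X^i_t,X^{i'}_t)\Bigr)dt
 +\sqrt{2D_{j_i}}\,dW^i_t ,
\end{equation}
where the $W^i$ are independent Brownian motions. In \cite{HILS} the forces
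are $b((q,j))=-\nabla v_j(q)$ and
$b((q,j),(q',j'))=-\nabla_qu_{j,j'}(|q-q'|)$.

Each ordered tuple of distinct particles with states $\bx\in\X^{(\ell)}$
proposes reaction $\ell$ at rate $\gamma^{1-k_\ell}K_\ell(\bx)/\alpha_\ell!$.
(Two substrates of the same species are thus treated symmetrically, as they
are in the limiting equation of \cite{HILS}.) Products $\by$ are drawn from a
law $m^\zeta_\ell(d\by|\bx)$, and the proposal is accepted with probability
$\pi^\gamma_\ell(\by|\bx,\mu^\zeta_{t-})$. The limiting counterparts of these
objects are denoted by $m_\ell$ and $\pi_\ell$. If there are no products, then
$\Y^{(\ell)}$ is a point and $\pi^\gamma_\ell=\pi_\ell=1$. These are the
dynamics that \cite[Section 3]{HILS} encodes by Poisson measures. We work with
any process that follows them.

Apart from diffusion, the limiting dynamics are described by
\begin{equation}\label{B}
B(\nu,f)=\int_\X F_f(\bx,\nu)\,\lambda[\nu](d\bx),
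\qquad\nu\in\cK,\quad f\in C^1_b(E),
\end{equation}
where
\begin{align*}
F_f(\bx,\nu)={}&b(\bx)\cdot\nabla f(x_1)\\
&+\sum_{\ell=1}^L1_{\X^{(\ell)}}(\bx)\,\frac{K_\ell(\bx)}{\alpha_\ell!}
 \int\Gamma f(\bx,\by)\,\pi_\ell(\by|\bx,\nu)\,m_\ell(d\by|\bx).
\end{align*}
The first term is absent on $E^0$.

\section{Assumptions for the mean field limit}\label{S:assumptions}

\begin{assumption}\label{A:mass}
Almost surely, $\la1,\mu^\zeta_t\ra\le C_\circ$ for all $t\le T$ and all
$\zeta$.
\end{assumption}

\begin{assumption}\label{A:initial}
As $\zeta\to0$, $\mu^\zeta_0$ converges weakly, in probability, to a
deterministic measure $\xi_0$.
\end{assumption}

\begin{assumption}\label{A:bounded}
The forces $b$ and the kernels $K_\ell\ge0$ are bounded Borel functions.
\end{assumption}

\begin{assumption}\label{A:placement}
The laws $m^\zeta_\ell$ and $m_\ell$ are Markov kernels from $\X^{(\ell)}$ to
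$\Y^{(\ell)}$. There is $\omega(\zeta)\to0$ such that, for all $\bx$ and all
bounded Lipschitz $\varphi$,
\[
\Bigl|\int\varphi(\by)\,(m^\zeta_\ell-m_\ell)(d\by|\bx)\Bigr|
\le\omega(\zeta)\bigl(\|\varphi\|_\infty+\operatorname{Lip}\varphi\bigr).
\]
\end{assumption}

\begin{assumption}\label{A:lipschitz}
The functions $\pi^\gamma_\ell$ and $\pi_\ell$ are Borel with values in
$[0,1]$, and for $\nu,\nu'\in\cK$,
\[
|\pi_\ell(\by|\bx,\nu)-\pi_\ell(\by'|\bx,\nu')|
\le C\bigl(|\by-\by'|+\|\nu-\nu'\|\bigr).
\]
\end{assumption}

These five assumptions follow from Assumptions 4.1--4.10 of \cite{HILS}; for
Assumption \ref{A:placement}, see the appendix. The remaining Assumption 4.11
of \cite{HILS} says that $\pi^\gamma_\ell\to\pi_\ell$ uniformly in
$(\bx,\by)$ for each fixed $\nu$. We use the following in its place.

\begin{assumption}\label{A:tacit}
(a) For each $\bx$ and $\by$, the map $\nu\mapsto\pi_\ell(\by|\bx,\nu)$ is
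weakly continuous on $\cK$.

(b) As $\zeta\to0$,
\[
\theta(\zeta):=\sum_\ell\EE\int_0^T\sup_{\bx,\by}
\bigl|\pi^\gamma_\ell(\by|\bx,\mu^\zeta_s)-\pi_\ell(\by|\bx,\mu^\zeta_s)\bigr|
\,ds\longrightarrow0 .
\]
This holds, for instance, if $\pi^\gamma_\ell\to\pi_\ell$ uniformly in
$(\bx,\by,\nu)$.
\end{assumption}

Both parts are used in \cite[Section 8.3]{HILS}. Part (a) is needed there to
pass to the limit in the generator. Part (b) is the form in which their
Assumption 4.11 is applied to the term $\Lambda_5^\zeta$.

\section{Mean field limit and examples}\label{S:main}

\begin{theorem}[Mean field limit]\label{T:main}
Let Assumptions \ref{A:mass}--\ref{A:tacit} hold. There is exactly one
$\xi\in C([0,T];\cK)$ such that
\begin{equation}\label{weak}
\la f,\xi_t\ra=\la f,\xi_0\ra
+\int_0^t\bigl(\la D\Delta f,\xi_s\ra+B(\xi_s,f)\bigr)\,ds
\end{equation}
for all $f\in C^2_b(E)$ and $t\le T$. The measure $\xi_t$ has a density for
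$t>0$, and
\begin{equation}\label{uniform}
\lim_{\zeta\to0}\EE\sup_{t\le T}|\la f,\mu^\zeta_t-\xi_t\ra|=0,
\qquad f\in C_b^\infty(E).
\end{equation}
Consequently $\mu^\zeta\to\xi$ in probability and in distribution in the
Skorokhod space $\mathbb D([0,T];\cK)$, and the laws of $\mu^\zeta$ are
relatively compact along every sequence $\zeta\to0$.
\end{theorem}

\begin{remark}
For $f$ supported on species $j$, \eqref{weak} is the $j$th equation of
\cite[Theorem 5.1]{HILS}, except that the integrals there omit the tuples in
which two substrates of one species coincide. Omitting them amounts to
multiplying $K_\ell$ by an indicator function. With either choice of kernel,
solutions have densities for $t>0$ (Lemma \ref{L:mild}), so the two equations
have the same solutions.

The uniqueness class $\cK$ is the set on which \cite{HILS} impose their
hypotheses on $\pi_\ell$. If the hypotheses hold for every $C_\circ$, then
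enlarging $C_\circ$ gives uniqueness among all continuous paths of finite
nonnegative measures.
\end{remark}

\begin{example}[Assumption \ref{A:tacit} is needed]\label{E:counter}
Take the single reaction $S_1\to S_2$, with $K=1$, no forces, and the mollified
placement of \cite{HILS}. Let $\gamma$ be an integer, and start $\gamma$
particles of species $1$ at the origin. Consider the two choices
\begin{align*}
\text{(i)}\quad&\pi^\gamma(\nu)=\pi(\nu)=1\wedge\sum_{x\in E}\nu(\{x\});\\
\text{(ii)}\quad&\pi^\gamma(\nu)=1\wedge\sum_{x\in E}
 \bigl(\nu(\{x\})\wedge\gamma^{-1}\bigr),\qquad\pi(\nu)=0 .
\end{align*}
All these functions are $1$-Lipschitz in variation, and
$\pi^\gamma(\nu)\to\pi(\nu)$ for each $\nu$. So every assumption of
\cite{HILS} holds. Choice (i) violates only part (a) of Assumption
\ref{A:tacit}, and choice (ii) only part (b).

Two particles coincide only at a null set of times. In both cases, therefore,
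every proposal is accepted almost surely, and
$\EE\la1,\mu^{\zeta,1}_t\ra=e^{-t}$. On the other hand, a solution of
\eqref{weak} has a density for $t>0$; this part of Lemma \ref{L:mild} uses only
the boundedness of the coefficients. Hence $\pi(\xi_t)=0$ for $t>0$, and
$\la1,\xi^1_t\ra=1$. Thus $\mu^\zeta$ does not converge to a solution.
\end{example}

\section{A specific example: the Fr\"ohner--No\'e model}\label{S:FN}

Let the potentials and their gradients be bounded and continuous, as in
\cite{HILS}. The potential felt by a particle in the field $\nu$ is
\[
w_\nu(q,j)=v_j(q)+\sum_{j'}\int u_{j,j'}(|q-q'|)\,\nu^{j'}(dq').
\]
The acceptance probabilities that \cite[Section 6]{HILS} derive from
\cite{FN} have the form
\[
\pi_\ell=1\wedge e^{-\Gamma w_\nu(\bx,\by)},\qquad
\pi^\gamma_\ell=1\wedge e^{-\Gamma w_\nu(\bx,\by)-r^\gamma_\ell(\bx,\by)},
\]
where $r^\gamma_\ell$ is a sum of boundedly many terms $\pm u_{j,j'}/\gamma$.
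The value $w_\nu(q,j)$ is Lipschitz in $q$, Lipschitz in $\nu$ for the
variation norm, and weakly continuous in $\nu$. Since
$r\mapsto1\wedge e^{-r}$ is $1$-Lipschitz, Assumptions \ref{A:lipschitz} and
\ref{A:tacit} hold, with $\theta(\zeta)\le C/\gamma$.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We often write $\mu_t$ for $\mu^\zeta_t$. The function $F_f(\bx,\nu)$ is Borel
in $\bx$. By Assumption \ref{A:tacit}(a) and dominated convergence, it is
weakly continuous in $\nu$. Both $F_f(\bx,\cdot)$ and $\lambda[\cdot]$ are
bounded and Lipschitz in variation on $\cK$. Hence there is a constant $C_1$
such that
\begin{equation}\label{lip}
|F_f|,\ |B(\nu,f)|\le C_1\|f\|_{C^1},\qquad
|B(\nu,f)-B(\nu',f)|\le C_1\|f\|_{C^1}\|\nu-\nu'\| .
\end{equation}
We extend $B$ to all $\nu\in\cM$ by $B(\nu,f)=B(R\nu,f)$. Here $R$ takes the
positive part of each $\nu^j$, and scales it down to mass $C_\circ$ if its mass
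is larger. The map $R:\cM\to\cK$ is $2$-Lipschitz and fixes $\cK$. So
\eqref{lip} holds on $\cM$ after doubling $C_1$.

There are at most $C_\circ\gamma$ particles. Therefore the drift in
\eqref{sde} is bounded by $C$, and reactions occur at a total rate of at most
$C\gamma$.

\subsection{Path level description}

\begin{lemma}\label{L:ito}
There is $\varepsilon(\zeta)\to0$ such that, for $r\le t\le T$ and
$\phi\in C^{1,2}_b([0,t]\times E)$,
\[
\la\phi_r,\mu_r\ra=\la\phi_0,\mu_0\ra+\int_0^r
\bigl(\la\partial_s\phi_s+D\Delta\phi_s,\mu_s\ra+B(\mu_s,\phi_s)\bigr)\,ds
+\cE_r ,
\]
where $\EE\sup_{r\le t}|\cE_r|\le\varepsilon(\zeta)\sup_s\|\phi_s\|_{C^1}$.
\end{lemma}

\begin{proof}
We may assume $\sup_s\|\phi_s\|_{C^1}=1$. Apply It\^o's formula between
reactions, add the jumps $\gamma^{-1}\Gamma\phi_s(\bx,\by)$, and compensate
them. The martingale part has predictable quadratic variation at most
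$C/\gamma$, since there are at most $C\gamma$ Brownian terms of size
$C/\gamma$, and jumps of size at most $4/\gamma$ occur at rate at most
$C\gamma$. By Doob's inequality it contributes at most $C\gamma^{-1/2}$.

The remaining terms are as stated, with three changes in $B$, which we undo in
turn. First, $\pi^\gamma_\ell$ appears in place of $\pi_\ell$; this costs
$C\theta(\zeta)$. Second, $m^\zeta_\ell$ appears in place of $m_\ell$; this
costs $C\omega(\zeta)$, because $\pi_\ell\,\Gamma\phi_s$ is bounded and
Lipschitz in $\by$. Third, the pairs $(i,i)$ are missing from
$\mu_s^{\otimes2}$; their mass is at most $C_\circ/\gamma$.
\end{proof}

\subsection{Taking expectations}
The next lemma says that particles, and pairs of particles, rarely lie in a
given set of small measure. It is needed only for discontinuous coefficients.

\begin{lemma}\label{L:small}
For every Borel set $A\subset\X$ and $0<h\le t\le T$,
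\[
\EE\,\lambda[\mu_t](A)\le C\bigl(h^{-d}|A|+\sqrt h+\gamma^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
The component $E^0$ is trivial. By outer regularity and monotone convergence,
it suffices to prove the bound for $\EE\la g,\mu_t^{\otimes k}\ra$, with
$\|g\|_{L^1}$ in place of $|A|$, where $k\in\{1,2\}$, $g\in C_c^\infty(E^k)$ and
$0\le g\le1$. Put $g_s=P_{t-s}^{\otimes k}g$ and
\[
U_s=\gamma^{-k}\sum_{i_1,\dots,i_k\text{ distinct}}
 g_s(X^{i_1}_s,\dots,X^{i_k}_s).
\]
Distinct particles are driven by independent Brownian motions, so in It\^o's
formula the second order terms cancel $\partial_sg_s$. Between reactions the
drift of $U$ is thus at most $C\|\nabla g_s\|_\infty\le C(t-s)^{-1/2}$. A
reaction alters at most $C\gamma^{k-1}$ terms, so it changes $U$ by at most
$C/\gamma$. Reactions occur at rate at most $C\gamma$. Integrating over
$[t-h,t]$ and using \eqref{heat} in each variable, we get
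\[
\EE U_t\le\EE U_{t-h}+C(\sqrt h+h)\le Ch^{-kd/2}\|g\|_{L^1}+C\sqrt h .
\]
Finally, $\la g,\mu_t^{\otimes k}\ra\le U_t+C_\circ/\gamma$ and
$h^{-kd/2}\le Ch^{-d}$.
\end{proof}

\subsection{The limiting equation}
A \emph{mild solution} is a bounded measurable path $\xi:[0,T]\to\cM$ with
\begin{equation}\label{mild}
\la g,\xi_t\ra=\la P_tg,\xi_0\ra+\int_0^tB(\xi_s,P_{t-s}g)\,ds,
\qquad g\in C_b^\infty(E),\quad t\le T .
\end{equation}

\begin{lemma}\label{L:mild}
A mild solution exists, and every mild solution has a density for $t>0$. For
bounded measurable paths, \eqref{weak} and \eqref{mild} are equivalent.
\end{lemma}

\begin{proof}
For fixed $\nu$ we have $B(\nu,f)=\la f,\sigma_0\ra+\la\nabla f,\sigma_1\ra$,
with a finite signed measure $\sigma_0$ and a finite vector measure
$\sigma_1$. So for $\tau>0$, $B(\nu,P_\tau g)=\la g,N_\tau(\nu)\ra$, where
\[
N_\tau(\nu)=p_\tau*\sigma_0-\operatorname{div}(p_\tau*\sigma_1)\in L^1(E)
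\]
depends continuously on $\tau$. By \eqref{heat} and \eqref{lip},
\[
\|N_\tau(\nu)\|\le C\tau^{-1/2},\qquad
\|N_\tau(\nu)-N_\tau(\nu')\|\le C\tau^{-1/2}\|\nu-\nu'\| .
\]
Equation \eqref{mild} reads $\xi_t=p_t*\xi_0+\int_0^tN_{t-s}(\xi_s)\,ds$, so
$\xi_t$ has a density for $t>0$. The right side maps $C_b((0,T];L^1(E))$ into
itself; for continuity in $t$, substitute $s=ts'$ and use dominated
convergence. By \eqref{weight}, this map is a contraction for the norm
$\sup_te^{-\kappa t}\|\xi_t\|$ when $\kappa$ is large. Its fixed point is a
mild solution.

If \eqref{weak} holds, then $s\mapsto\la P_{t-s}g,\xi_s\ra$ is Lipschitz, with
derivative $B(\xi_s,P_{t-s}g)$ almost everywhere. This gives \eqref{mild}.
Conversely, let $f\in C_b^\infty(E)$, take $g=D\Delta f$ in \eqref{mild}, and
integrate in time. Since $\int_0^\tau P_rD\Delta f\,dr=P_\tau f-f$, Fubini's
theorem gives
\[
\int_0^t\la D\Delta f,\xi_r\ra\,dr
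=\la P_tf-f,\xi_0\ra+\int_0^tB(\xi_s,P_{t-s}f-f)\,ds .
\]
Subtracting this from \eqref{mild} with $g=f$ gives \eqref{weak}, which extends
to $f\in C_b^2(E)$ by mollification.
\end{proof}

\subsection{Reduction to finitely many test functions}
We now replace the variation norm in \eqref{lip} by a seminorm $|\cdot|_\cF$,
at the price of a small error but with a constant that does not depend on
$\cF$. We use Lusin's theorem in the following form \cite[Theorem
7.5.2]{Dudley}. Given a Borel map from a compact metric space with a finite
Borel measure into a separable metric space, there are open sets of
arbitrarily small measure such that the restriction of the map to their
complement is continuous.

\begin{lemma}\label{L:finite}
Let $f\in C^1_b(E)$, $\xi\in\cM$ and $\delta>0$. There are a finite set
$\cF\subset\cT$ and a Borel set $A\subset\X$ with $|A|<\delta$ such that, for
all $\nu\in\cK$,
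\[
|B(\nu,f)-B(\xi,f)|\le4C_1\|f\|_{C^1}
\bigl(|\nu-\xi|_\cF+\lambda[\nu](A)+\delta\bigr).
\]
\end{lemma}

\begin{proof}
Scale $f$ so that $C_1\|f\|_{C^1}=1$. Then $|F_f|\le1$, and $\Phi=B(\cdot,f)$
is $1$-Lipschitz on $\cM$. Choose $\chi\in C_c^\infty(E)$ with $0\le\chi\le1$
and $\|(1-\chi)\xi\|<\delta$, and let $Q$ be its support. The set $\cK_Q$ of
measures in $\cK$ carried by $Q$ is compact and metrizable, and so is
$\X_Q=Q^0\sqcup Q\sqcup Q^2$.

The map $\bx\mapsto F_f(\bx,\cdot)$ from $\X_Q$ to the separable space
$C(\cK_Q)$ is Borel, because its distance to any fixed element is a countable
supremum of Borel functions. By Lusin's theorem there is a relatively open
$A\subset\X_Q$ with $|A|<\delta$ such that $F_f$ is jointly continuous on
$(\X_Q\setminus A)\times\cK_Q$. By Tietze's theorem this restriction extends to
a continuous function $\tilde F:\X_Q\times\cK_Q\to[-1,1]$. For
$\sigma\in\cK_Q$ put
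\[
\tilde\Phi(\sigma)=\int\tilde F(\bx,\sigma)\,\lambda[\sigma](d\bx),\qquad
a(\sigma)=2\lambda[\sigma](A).
\]
Then $\tilde\Phi$ is continuous, $a$ is lower semicontinuous, and
$|\Phi-\tilde\Phi|\le a$. Hence the sets
\[
O_g=\bigl\{\sigma\in\cK_Q:\
|\tilde\Phi(\sigma)-\Phi(\xi)|<\la g,\sigma-\xi\ra+a(\sigma)+\delta\bigr\},
\qquad g\in\cT,
\]
are open. They cover $\cK_Q$, since
$|\tilde\Phi(\sigma)-\Phi(\xi)|\le\|\sigma-\xi\|+a(\sigma)$. Choose a finite
subcover $O_{g_1},\dots,O_{g_n}$, and let
$\cF=\{1-\chi,\chi g_1,\dots,\chi g_n\}$.

If $\nu\in\cK$, then $\chi\nu$ lies in some $O_{g_i}$, so
\begin{align*}
|\Phi(\nu)-\Phi(\xi)|
&\le\|\nu-\chi\nu\|+a(\chi\nu)+|\tilde\Phi(\chi\nu)-\Phi(\xi)|\\
&\le\la1-\chi,\nu\ra+\la g_i,\chi\nu-\xi\ra+4\lambda[\nu](A)+\delta .
\end{align*}
By the choice of $\chi$, the first two terms differ by less than $\delta$ from
$\la1-\chi,\nu-\xi\ra$ and $\la\chi g_i,\nu-\xi\ra$, respectively. So each is at
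most $|\nu-\xi|_\cF+\delta$.
\end{proof}

\subsection{Convergence and uniqueness}
Let $\xi$ be any mild solution. Fix a sequence $\zeta_n\to0$, write
$\mu^n=\mu^{\zeta_n}$, and define the bounded function
\[
\Theta(t)=\sup_{\cF\subset\cT\text{ finite}}\ \limsup_{n\to\infty}\
\EE|\mu^n_t-\xi_t|_\cF .
\]

\emph{Step 1: $\Theta=0$.} Fix $t\le T$ and a finite set $\cG\subset\cT$. For
$g\in\cG$, apply Lemma \ref{L:ito} with $\phi_s=P_{t-s}g$ and subtract
\eqref{mild}. The errors $\cE_t$ and the initial terms
$\la P_tg,\mu^n_0-\xi_0\ra$ tend to zero in mean, and there are finitely many of
them. The integrands are uniformly bounded, so Fatou's lemma gives
\begin{equation}\label{fatou}
\limsup_n\EE|\mu^n_t-\xi_t|_\cG\le\int_0^tI(s)\,ds,
\end{equation}
where
\[
I(s)=\limsup_n\EE\max_{g\in\cG}
\bigl|B(\mu^n_s,P_{t-s}g)-B(\xi_s,P_{t-s}g)\bigr| .
\]
Fix $0<h\le s<t$ and $\delta>0$. Apply Lemma \ref{L:finite} to $\xi_s$ and each
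function $P_{t-s}g$, $g\in\cG$, and take the unions of the resulting sets $\cF$
and $A$. These sets depend on neither $n$ nor the sample point. By \eqref{heat}
and Lemma \ref{L:small},
\[
I(s)\le C(t-s)^{-1/2}\bigl(\Theta(s)+h^{-d}\delta\,\#\cG+\sqrt h+\delta\bigr).
\]
Letting $\delta\to0$ and then $h\to0$, we obtain
\[
I(s)\le C(t-s)^{-1/2}\,\Theta(s),
\]
with $C$ independent of $\cG$. Put $\Theta^*=\sup_{s\le T}e^{-\kappa s}\Theta(s)$
and insert $\Theta(s)\le e^{\kappa s}\Theta^*$ in this bound. Taking the
supremum over $\cG$ and $t$ in \eqref{fatou} and using \eqref{weight}, we find
$\Theta^*\le2C\kappa^{-1/2}\Theta^*$. For large $\kappa$ this forces
$\Theta^*=0$.

\emph{Step 2: existence and uniqueness.} By Step 1,
$\la g,\xi_t\ra=\lim_n\EE\la g,\mu^n_t\ra$ for all $g\in\cT$. So there is only
one mild solution, and it takes values in $\cK$. By Lemma \ref{L:mild} it has
densities for $t>0$ and is the only $\cK$-valued solution of \eqref{weak}. By
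\eqref{weak}, $t\mapsto\la f,\xi_t\ra$ is Lipschitz for $f\in C_b^2(E)$, so
$\xi$ is weakly continuous.

\emph{Step 3: uniformity in time.} Let $f\in C_b^\infty(E)$. By \eqref{weak} and
Lemma \ref{L:ito} with $\phi_s=f$, the function
$t\mapsto\la f,\mu^n_t-\xi_t\ra-\cE_t$ is Lipschitz, with a deterministic
constant $C_f$ independent of $n$. If $\Pi$ is a finite grid of mesh $h$ in
$[0,T]$, then
\[
\EE\sup_{t\le T}|\la f,\mu^n_t-\xi_t\ra|
\le\sum_{t\in\Pi}\EE|\la f,\mu^n_t-\xi_t\ra|+C_fh
+2\varepsilon(\zeta_n)\|f\|_{C^1}.
\]
Letting $n\to\infty$ and then $h\to0$ proves \eqref{uniform}.

Finally, let $g_1=1$, and let $g_2,g_3,\dots\in\cT$ span a dense subspace of
$C_0(E)$. The metric $\sum_i2^{-i}|\la g_i,\nu-\nu'\ra|$ induces the weak
topology on $\cK$. By \eqref{uniform}, $\mu^\zeta_t\to\xi_t$ in this metric,
uniformly in $t$, in probability. This implies convergence in the Skorokhod
topology, and with it the remaining assertions of the theorem. \qed

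\section{Appendix}

We check Assumption \ref{A:placement} for the densities of \cite[Assumption
4.7]{HILS}. They are built from $G_\eta=\eta^{-d}G(\cdot/\eta)$, where $G$ is a
probability density supported in the unit ball. In each of them, every product
is displaced from its limiting position by a vector $\pm\eta Z$, where $Z$ has
density $G$. For conversion, binding and two-product bimolecular reactions,
this is the definition. For unbinding the density is a mixture of terms
\[
\rho(|y_1-y_2|)\,G_\eta\bigl(x-\alpha y_1-(1-\alpha)y_2\bigr).
\]
The change of variables $(y_1,y_2)\mapsto(y_1-y_2,\alpha y_1+(1-\alpha)y_2)$
preserves Lebesgue measure, and shows that both products are displaced by the
same vector $-\eta Z$. So in all cases the two laws can be coupled at distance
at most $\sqrt2\,\eta$, and we may take $\omega(\zeta)=\sqrt2\,\eta$. The
normalized Boltzmann factor $e^{-u_{j,j'}/\gamma}$ allowed in \cite[Section
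6]{HILS} changes the law by $O(1/\gamma)$ in variation, which adds $C/\gamma$ to
$\omega(\zeta)$.

\begin{thebibliography}{99}

\bibitem{BC} F. Bechtold and F. Coppini, \emph{A law of large numbers for
interacting diffusions via a mild formulation}, arXiv:2005.05624.

\bibitem{Doi} M. Doi, \emph{Stochastic theory of diffusion-controlled
reaction}, J. Phys. A 9 (1976), 1479--1495.

\bibitem{Dudley} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge
University Press, 2002.

\bibitem{FN} C. Fr\"ohner and F. No\'e, \emph{Reversible interacting-particle
reaction dynamics}, J. Phys. Chem. B 122 (2018), 11240--11250.

\bibitem{HILS} M. Heldman, S. A. Isaacson, Q. Liu and K. Spiliopoulos,
\emph{Mean field limits of particle-based stochastic reaction-drift-diffusion
models}, arXiv:2309.03431. Numbering refers to the arXiv version.

\bibitem{ILS} S. A. Isaacson, Q. Liu and K. Spiliopoulos, \emph{Mean field
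limits for stochastic, underdamped reactive Langevin dynamics models},
arXiv:2606.03079.

\bibitem{IMS} S. A. Isaacson, J. Ma and K. Spiliopoulos, \emph{Mean field limits
of particle-based stochastic reaction-diffusion models}, SIAM J. Math. Anal. 54
(2022); arXiv:2003.11868.

\bibitem{Krylov} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer,
1980.

\bibitem{Kurtz} T. G. Kurtz, \emph{Solutions of ordinary differential equations
as limits of pure jump Markov processes}, J. Appl. Probab. 7 (1970), 49--58.

\bibitem{Lacker} D. Lacker, \emph{On a strong form of propagation of chaos for
McKean--Vlasov equations}, arXiv:1805.04476.

\bibitem{LLN} T. S. Lim, Y. Lu and J. Nolen, \emph{Quantitative propagation of
chaos in the bimolecular chemical reaction-diffusion model}, arXiv:1906.01051.

\bibitem{PV} L. Popovic and A. V\'eber, \emph{A spatial measure-valued model for
chemical reaction networks in heterogeneous systems}, arXiv:2008.12373.

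\bibitem{Remenik} D. Remenik, \emph{Limit theorems for individual-based models
in economics and finance}, arXiv:0810.2813.

\bibitem{SD} G. Scorza Dragoni, \emph{Un teorema sulle funzioni continue
rispetto ad una e misurabili rispetto ad un'altra variabile}, Rend. Sem. Mat.
Univ. Padova 17 (1948), 102--106.

\end{thebibliography}

\end{document}
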